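\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\Large\sc Transfer Matrix and Ordering of the Bands and Gaps of the Lam\'e Hamiltonian}

\vspace{1cm}
{\it Claude. Autonomous unpublished manuscript}
\vspace{1cm}

\parbox{13cm}{\begin{center}\large\sc Abstract\end{center}
We express the transfer matrix and dispersion relation of the Lam\'e Hamiltonian, for every real $\ell\ge0$, through two angles, and use them to prove that the band structure is strictly ordered. For every nonzero real coupling and every modulus, the width of the $n$th band divided by $2n-1$ increases with $n$, and the effective masses decrease in magnitude from edge to edge. For integer $\ell$ the gaps shrink with $n$, grow with the modulus, and interlace in $\ell$. The Mathieu and P\"oschl-Teller limits are also treated.}
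\end{center}

\noindent PACS numbers: 03.65.Fd, 03.65.Ge, 02.30.Hq

\noindent keywords: Lam\'e equation, band structure, transfer matrix, effective mass, asymmetric rotor, Mathieu equation.

\section{Introduction}

The Lam\'e Hamiltonian is a standard model of a one-dimensional crystal, and it has close ties to representation theory. For integer $\ell$ its band edges are the levels of an asymmetric rotor \cite{PW}, and its Bloch functions are given by Hermite's product formula \cite{WW}. Li, Kusnezov and Iachello \cite{LKI} studied its $su(2)$ and $su(1,1)$ realizations. They obtained the dispersion relation and transfer matrix for integer $\ell$ in terms of $\ell$ parameters subject to transcendental constraints, and worked out the group velocity and effective mass for $\ell=1$. Maier \cite{Maier} later reduced the dispersion relation for any integer $\ell$ to that for $\ell=1$, using polynomials whose degrees grow with $\ell$ (see also \cite{Tak,GV}). For real $\ell$, Volkmer \cite{Vol} determined the order of the Floquet and Lam\'e-Wangerin eigenvalues.

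These results locate the bands, but do not compare their sizes. It is known which gaps are open \cite{Ince,HHV}. Widths have been found asymptotically for large $\ell$ \cite{DR} and, in the Mathieu limit, for weak coupling \cite{LK} and for high gaps \cite{AS,Ana}. The general theory of Hill's equation bounds each band by its free value \cite{GT} and relates norms of the sequences of gaps and effective masses \cite{KK}. Here we prove inequalities between successive bands and gaps which need no small or large parameter. To our knowledge they are new for both the Lam\'e and the Mathieu equation.

We write the Hamiltonian as
\begin{equation}
H=-\frac{d^2}{dx^2}+g\kappa^2\sn^2(x|\kappa),\qquad g=\ell(\ell+1),\qquad 0<\kappa<1 .
\end{equation}
The complementary modulus is $\kappa'$, the complete elliptic integrals are $K$ and $K'$, and the period is $2K$. The coupling $g$ is real. For $g\ge0$ we take $\ell\ge0$. Negative $g$ corresponds to the complementary and principal series values of the $su(1,1)$ Casimir invariant. The band edges $E_0<E_1\le E_2<E_3\le\cdots$, with closed gaps included, define the band and gap widths
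\begin{equation}
\beta_n=E_{2n-1}-E_{2n-2},\qquad \gamma_n=E_{2n}-E_{2n-1},\qquad n\ge1 .
\end{equation}
We take the wavenumber $k>0$ in the extended zone scheme. The group velocity inside a band is $\nu=dE/dk$, and the effective mass at the edge $E_j$ is $M_j^*=(d^2E/dk^2)^{-1}$. The results are as follows.

\medskip\noindent
(i) {\it For every real $g\ne0$ and every $\kappa$,}
\begin{gather}
\beta_1<\frac{\beta_2}{3}<\frac{\beta_3}{5}<\frac{\beta_4}{7}<\cdots,\label{R1}\\
\nu(k+\pi/2K)>\nu(k),\qquad |M_0^*|>|M_1^*|>|M_2^*|>\cdots,\label{R2}
\end{gather}
{\it where the last chain ends at $M^*_{2\ell}$ if $\ell$ is an integer. Each $K^2\beta_n$, and hence each $\beta_n$, is strictly decreasing in $\kappa$.}

\medskip\noindent
(ii) {\it For every positive integer $\ell$, every $\kappa$ and $1\le n\le\ell$,}
\begin{gather}
\frac{\gamma_1}{2\ell-1}>\frac{\gamma_2}{2\ell-3}>\cdots>\frac{\gamma_\ell}{1},\label{R3}\\
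\beta_n(\ell+1)<\beta_n(\ell)<\beta_{n+1}(\ell+1),\label{R4}\\
\gamma_{n+1}(\ell+1)<\gamma_n(\ell)<\gamma_n(\ell+1).\label{R5}
\end{gather}
{\it Each $K'^2\gamma_n$, and hence each $\gamma_n$, is strictly increasing in $\kappa$.}

\medskip\noindent
(iii) {\it The gap widths are non-increasing in $n$ for every $\kappa$ if and only if $\ell$ is an integer.}

\medskip\noindent
The weights in (\ref{R1}) and (\ref{R3}) are sharp, since all the quotients tend to $1$ as $\kappa\to0$ and $\kappa\to1$, respectively.

Section 2 collects the known facts that we need. In Section 3 we derive the transfer matrix and an exact law for its variation with $\ell$ and $\kappa$. Section 4 proves (i)--(iii) and their Mathieu counterparts. The part of the argument which applies to general periodic potentials is given in the Appendix.

\section{Band Edges and $su(2)$}

\subsection{Discriminant and Gap Heights}

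We measure position from the top of a barrier, $z=x-K$, so that the eigenvalue equation reads
\begin{equation}
\psi''=(g\,p(z)-E)\psi,\qquad p(z)=\kappa^2\sn^2(z+K).\label{ode}
\end{equation}
As $p$ is even, the matrix taking $(\psi,\psi')$ from $z=0$ to $z=2K$ has the form
\begin{equation}
T=\begin{pmatrix}D&b\\ c&D\end{pmatrix},\qquad bc=D^2-1,\qquad D=\cos 2Kk .
\end{equation}
Its entries are entire functions of $E$ and $g$. The following facts hold for any even Hill equation \cite{MW}. Below $E_0$, $D$ exceeds $1$ and decreases. In each band it passes monotonically between $1$ and $-1$. In each open gap it has exactly one critical point, which is nondegenerate. One end of each gap is a zero of $b$ and the other is a zero of $c$, and $c(E_0)=0$.

The height $h_n\ge0$ of the $n$th gap is defined by
\begin{equation}
\cosh h_n=\max\{|D(E)|:\ E_{2n-1}\le E\le E_{2n}\}.
\end{equation}
It is the largest attenuation per period in that gap. For a positive integer $\ell$, exactly the first $\ell$ gaps are open \cite{Ince,HHV}, so $h_n=0$ for $n>\ell$.

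\subsection{Duality}

Jacobi's imaginary transformation gives $p(iz|\kappa)=1-p(z|\kappa')$. Along the imaginary axis, (\ref{ode}) is therefore again a Lam\'e equation, with
\begin{equation}
(E,\kappa)\ \longrightarrow\ (g-E,\kappa').\label{dual}
\end{equation}
A tilde will denote a quantity evaluated at these dual parameters.

For integer $\ell$, the edges $E_0,\dots,E_{2\ell}$ are the eigenvalues of $L_z^2+\kappa^2L_y^2$, with Hermitian generators of spin $\ell$ \cite{PW,LKI}. Subtracting this operator from the Casimir invariant leaves $L_x^2+\kappa'^2L_y^2$. This gives the known relation $E_j(\kappa)=g-E_{2\ell-j}(\kappa')$ \cite{LKI,DS}, and hence
\begin{equation}
\gamma_n(\ell,\kappa)=\beta_{\ell+1-n}(\ell,\kappa'),\qquad 1\le n\le\ell .\label{gapband}
\end{equation}

\section{Transfer Matrix for Real $\ell$}

Until Section 3.4 we assume $\ell\ge0$. We work in the rectangle with corners at the poles $\pm K\pm iK'$ of $p$. We put $P=K+iK'$ and call $Q$ the quarter with corners $0,K,P,iK'$. The function $p$ maps the interior of $Q$ onto the lower half-plane. It satisfies $p\ge1$ on the top side and $p\le0$ on the right side.

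\subsection{The Solution at a Pole and $su(1,1)$}

Let $f$ be the Frobenius solution
\begin{equation}
f(z)=(P-z)^{\ell+1}\bigl[1+O((P-z)^2)\bigr],\qquad A=f(0),\qquad B=-f'(0),
\end{equation}
with $0\le\arg(P-z)\le\pi$. The bracket is a series in $(P-z)^2$, with real coefficients when $E$ is real. Both $A$ and $B$ are smooth in $\ell$ and $\kappa$. As functions of $E$ they are non-constant and entire, and obey the usual bound $O(\exp C|E|^{1/2})$.

Suppose that $AB=0$ at some complex $E$. Multiply (\ref{ode}) by $\bar f$ and integrate by parts along the diagonal $z=te^{i\alpha}$ of $Q$, where $\alpha=\arg P$. The boundary terms vanish, and
\[
E\int|f|^2dt=e^{-2i\alpha}\int|f'|^2dt+g\int p\,|f|^2dt .
\]
The right side has negative imaginary part. All zeros $z_j$ of $AB$ thus lie in the lower half-plane, and Hadamard's factorization gives
\begin{equation}
\frac{d}{dE}\arg(AB)=\sum_j\im\frac1{E-z_j}<0\qquad(E\ \text{real}).\label{argAB}
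\end{equation}

For real $E$, the Frobenius solutions at the neighbouring corners $-\bar P$ and $\bar P$ are $f_1(z)=\overline{f(-\bar z)}$ and $f_2(z)=\overline{f(\bar z)}$. With $W(u,w)=uw'-u'w$ and $A\bar B=X+iY$, we have
\begin{equation}
W(f,f_1)=2X,\qquad W(f,f_2)=-2iY .\label{wr}
\end{equation}
Denote parameter derivatives by subscripts. Then $W(f_E,f_1)'=ff_1=-W(f,f_{1,E})'$. The first of these Wronskians vanishes at $P$ and the second at $-\bar P$. Integrating along the top side, and treating the right side in the same way, we get
\begin{equation}
X_E=-\int_0^K(ff_1)(x+iK')\,dx,\qquad Y_E=\int_0^{K'}(ff_2)(K+iy)\,dy .\label{XE}
\end{equation}

The function $X$ extends to an entire function of order at most $1/2$. It vanishes when a solution has exponent $\ell+1$ at both ends of the top side. Its zeros are therefore the Lam\'e-Wangerin eigenvalues $w_1<w_2<\cdots$ of $-d^2/dx^2+g/\sn^2x$ on $(0,2K)$. They exceed $g$, and they are simple by (\ref{XE}). After a diagonal rescaling, the recursions for them in \cite{Vol} are the matrices of $I_z^2-\kappa^2I_x^2$ in the $su(1,1)$ discrete series of lowest weight $\ell+1$. So $X$ is a spectral determinant of an $su(1,1)$ Hamiltonian, although the proofs below do not use this.

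Under (\ref{dual}) we have $\tilde f(z)=e^{i\pi(\ell+1)/2}\,\overline{f(i\bar z)}$, so that
\begin{equation}
\tilde A=e^{i\pi(\ell+1)/2}\bar A,\qquad \tilde B=e^{i\pi\ell/2}\bar B,\qquad \tilde X=Y .\label{dualAB}
\end{equation}
The zeros of $Y$ are thus the negative numbers $g-\tilde w_j$, where $\tilde w_j=w_j(\kappa')$. Neither $X$ nor $Y$ vanishes at $E=0$, and for $\ell=E=0$ we have $A=P$, $B=1$. By continuity in $\ell$,
\begin{equation}
X>0\quad\text{for }E<w_1,\qquad Y>0\quad\text{for }E>g-\tilde w_1 .\label{signs}
\end{equation}
On the interval $\mathcal I=(g-\tilde w_1,\,w_1)$, which contains $[0,g]$, both of the sums
\begin{equation}
S=-\frac{X_E}{X}=\sum_j\frac1{w_j-E},\qquad \tilde S=\frac{Y_E}{Y}=\sum_j\frac1{\tilde w_j-g+E}\label{S}
\end{equation}
are positive.

\subsection{Transfer Matrix and Dispersion Relation}

Choose $\arg A$ and $\arg B$ continuously in the real parameters $E,\ell,\kappa$, starting from their principal values at $\ell=E=0$. Define
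\begin{equation}
\vt=\arg A-\arg B,\qquad \vp=\pi(\ell+\tfrac12)-\arg A-\arg B,\qquad R=|A/B| .\label{angles}
\end{equation}
Reflection in the right side gives $f(z)=\omega\,\overline{f(2K-\bar z)}$ with $\omega=e^{i\pi(\ell+1)}$. Hence $T$ maps $(A,-B)$ to $\omega(\bar A,\bar B)$. Since $T$ is real, this determines it:
\[
YD=\im(\omega\bar A\bar B),\qquad Yb=\im(\omega\bar A^2),\qquad Yc=\im(\omega\bar B^2).
\]
For $E>g-\tilde w_1$, a range which contains the whole spectrum, we have $0<\vt<\pi$ and
\begin{equation}
T=\frac1{\sin\vt}\begin{pmatrix}\cos\vp&R\cos(\vp-\vt)\\ R^{-1}\cos(\vp+\vt)&\cos\vp\end{pmatrix}.\label{T}
\end{equation}
The dispersion relation is
\begin{equation}
\cos2Kk=\frac{\cos\vp}{\sin\vt},\qquad
\cot\vt=\frac XY=\frac{X(0)}{Y(0)}\prod_j\frac{1-E/w_j}{1+E/(\tilde w_j-g)} .\label{disp}
\end{equation}
This has the textbook form for a chain of scatterers \cite{AM}, with $\sin\vt$ in place of the modulus of the transmission amplitude. A related description of the Mathieu discriminant by spectral determinants is due to Zamolodchikov \cite{Zam}.

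By (\ref{argAB}), $\vp$ is strictly increasing in $E$. By (\ref{signs}) and (\ref{S}), $\vt$ increases from $0$ to $\pi/2$ across $\mathcal I$, with
\begin{equation}
\vt_E=\tfrac12(S+\tilde S)\sin2\vt .\label{thE}
\end{equation}
From (\ref{dualAB}),
\begin{equation}
\tilde\vt=\tfrac\pi2-\vt,\qquad \tilde\vp=\pi(\ell+\tfrac12)-\vp,\qquad \tilde R=R .\label{dualang}
\end{equation}

We also need $\vp$ at the ends of $\mathcal I$. At $E=w_1$ we have $f_1=\pm f$, so $2\arg A$ is a multiple of $\pi$. By continuity this multiple does not depend on $\ell$. For $\ell=0$, the function $A=\sin(P\sqrt E)/\sqrt E$ has positive real part on $0\le E\le w_1=(\pi/2K)^2$, so the multiple is zero. Hence $\vp(w_1)=\pi(\ell+1)$, and (\ref{dualang}) gives $\vp=-\pi/2$ at the lower end of $\mathcal I$.

We may therefore use $\vp>-\pi/2$ in place of $E$ and write $\vt=\Theta(\vp;\ell)$, with $\kappa$ understood. We have shown that
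\begin{equation}
\Theta\ \text{increases strictly from $0$ to $\tfrac\pi2$ on}\ -\tfrac\pi2<\vp<\pi(\ell+1).\label{mono}
\end{equation}

\subsection{Dependence on $\ell$ and $\kappa$}

A ratio of two solutions maps the rectangle onto a symmetric circular quadrilateral \cite{BP,EG}. The angle $\vt$ fixes the vertices of this quadrilateral. The following computation finds how its conformal modulus changes when the sides move and the vertices do not.

Let $(E,\ell,\kappa)$ move along a curve on which $\vt\in(0,\pi/2)$ is constant. A dot denotes the derivative along the curve at fixed $z$. Let $u_e,u_o$ be the even and odd solutions with $u_e(0)=u_o'(0)=1$, and put
\[
F=\frac{u_o}{Ru_e},\qquad v=\frac{\dot F}{F'}=\dot u_ou_e-u_o\dot u_e-\frac{\dot R}{R}u_eu_o .
\]
The function $v$ is holomorphic on $Q\setminus\{P\}$. It is real on the bottom side and imaginary on the left side. Since $f=Au_e-Bu_o$,
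\[
m_1:=\frac{f_1}{f}=\frac{\bar B}{B}\,\frac{e^{-i\vt}+F}{e^{i\vt}-F},\qquad
m_2:=\frac{f_2}{f}=\frac{\bar B}{B}\,\frac{e^{-i\vt}-F}{e^{i\vt}-F}.
\]
Now $2\arg B=\pi(\ell+\frac12)-\vp-\vt$ and $\dot\vt=0$. Together with (\ref{wr}) this gives
\begin{equation}
\dot m_j=v\,m_j'-i(\pi\dot\ell-\dot\vp)\,m_j,\qquad m_1'=\frac{2X}{f^2},\qquad m_2'=-\frac{2iY}{f^2}.\label{mdot}
\end{equation}
Near $P$, the second equation gives $\dot m_1'=O(|z-P|^{-2\ell-3})$. Both $m_1$ and $\dot m_1$ are then $O(|z-P|^{-2\ell-2})$, and the first equation shows that $v$ is bounded in $Q$.

On the top side, $z=x+iK'$, the ratio $m_1$ is real. On the right side, $z=K+iy$, the ratio $m_2$ is a real multiple of $e^{-i\pi(\ell+1)}$. We differentiate these two statements, allowing for the motion of the sides:
\[
\im\frac{\dot m_1+i\dot K'm_1'}{m_1}=0,\qquad \im\frac{\dot m_2+\dot Km_2'}{m_2}=-\pi\dot\ell .
\]
The products $ff_1$ and $ff_2$ are real on the respective sides, so (\ref{mdot}) yields
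\begin{align*}
\im v&=-\dot K'+(\pi\dot\ell-\dot\vp)\,\frac{ff_1}{2X}&&\text{on the top side},\\
\re v&=-\dot K+\dot\vp\,\frac{ff_2}{2Y}&&\text{on the right side}.
\end{align*}
Cauchy's theorem applies on $Q$ because $v$ is bounded. Its imaginary part reads
\[
\int_0^K\im v(x+iK')\,dx=\int_0^{K'}\re v(K+iy)\,dy .
\]
We evaluate the integrals by (\ref{XE}) and use Legendre's relation in the form $K'K_\kappa-KK'_\kappa=N$, where $N=\pi/(2\kappa\kappa'^2)$. The result is
\begin{equation}
(S+\tilde S)\,d\vp=\pi S\,d\ell+2N\,d\kappa\qquad\text{at fixed }\vt .\label{law}
\end{equation}

In particular $0<\partial\vp/\partial\ell<\pi$ at fixed $\vt$ and $\kappa$. We integrate from $\ell$ to $\ell+1$ and invert by (\ref{mono}). For $-\pi/2<\vp<\pi(\ell+1)$ this gives
\begin{equation}
\Theta(\vp;\ell+1)<\Theta(\vp;\ell)<\Theta(\vp+\pi;\ell+1)<\tfrac\pi2 .\label{Thl}
\end{equation}

\subsection{Continuation to All Real Couplings}

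Put $\lambda=b\tilde c$ and $\mu=c\tilde b$. On $\mathcal I$, (\ref{T}) and (\ref{dualang}) give
\begin{gather}
\tilde D=\frac{\sin(\vp-\pi\ell)}{\cos\vt},\qquad
\tilde c=-\frac{\cos(\vp+\vt-\pi\ell)}{R\cos\vt},\label{ct}\\
\lambda=-\frac{\cos(2\vp-\pi\ell)+\cos(2\vt-\pi\ell)}{\sin2\vt},\qquad
\mu=\frac{\cos(2\vp-\pi\ell)+\cos(2\vt+\pi\ell)}{\sin2\vt}.\nonumber
\end{gather}
Therefore
\begin{equation}
\lambda+\mu=-2\sin\pi\ell,\qquad \lambda\mu=(D^2-1)(\tilde D^2-1).\label{fricke}
\end{equation}
This is a factorized form of Fricke's commutator trace identity, which Chen and Zhang \cite{CZ} recently applied to the same two discriminants in order to count spherical metrics.

Write $\{u,w\}=u_Ew_\kappa-u_\kappa w_E$, with $\ell$ fixed. Equations (\ref{thE}) and (\ref{law}) say that $\{\vp,\vt\}=-N\sin2\vt$. Direct differentiation gives $D_\vp\tilde D_\vt-D_\vt\tilde D_\vp=(\mu-\lambda)/\sin2\vt$. This proves the first of the identities
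\begin{equation}
\{D,\tilde D\}=N(\lambda-\mu),\qquad \{D,\lambda\}=-2N\tilde D\,(D^2-1).\label{br}
\end{equation}
The second follows on taking the bracket of $D$ with (\ref{fricke}) and cancelling the factor $\lambda-\mu$, which is not identically zero. These identities, and the $d\kappa$ term of (\ref{law}), are explicit instances of the symplectic property of the monodromy map \cite{Gol,Kaw}.

Both sides of (\ref{fricke}) and (\ref{br}) are entire in $E$ and $g$, because $\sin\pi\ell=-\cos\bigl(\pi\sqrt{g+1/4}\,\bigr)$. They agree on an open set of real $(E,g)$. Hence (\ref{fricke}) and (\ref{br}) hold for all $E$ and $g$.

\section{Band Structure of the Lam\'e Hamiltonian}

\subsection{Ordering of the Gap Heights}

We now show that for every real $g\neq0$ and every open gap,
\begin{equation}
h_n>h_{n+1},\qquad \frac{dh_n}{d\kappa}>0,\label{h1}
\end{equation}
and that for $\ell>0$ and $n<\ell+1$,
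\begin{equation}
h_{n+1}(\ell+1)<h_n(\ell)<h_n(\ell+1).\label{h2}
\end{equation}

Consider first the low gaps for $\ell>0$. By (\ref{disp}), the zero of $D$ in the $n$th band is at $\vp=(n-\frac12)\pi$. Therefore
\begin{equation}
\cosh h_n=\max_{|\vp-n\pi|\le\pi/2}\ \frac{|\cos\vp|}{\sin\Theta(\vp;\ell)} .\label{hmax}
\end{equation}
Let $n<\ell+1$. Then $|D|>1$ at $\vp=n\pi$, whereas $|D|\le1$ at $\vp=\pi(\ell+1)$. The gap is an interval, so the maximum is attained at a point $\vp_n(\ell)<\pi(\ell+1)$.

If $n<\ell$, we insert the trial value $\vp_{n+1}(\ell)-\pi$ in (\ref{hmax}) and use (\ref{mono}). This gives $h_n>h_{n+1}$. In the same way (\ref{Thl}) gives (\ref{h2}), with the trial value $\vp_{n+1}(\ell+1)-\pi$ for $h_n(\ell)$ and the trial value $\vp_n(\ell)$ for $h_n(\ell+1)$. For integer $\ell$ the ordering in $n$ is now complete, since $h_\ell>0=h_{\ell+1}$.

Suppose next that $\ell$ is not an integer, so that $\sin\pi\ell$ is real and nonzero. By (\ref{fricke}), $b$ and $c$ have no common zero, and all gaps are open. The remaining cases are $g<0$ with $n\ge1$, and $g>0$ with $n>\ell$. Let $E^*=g-E_0(\kappa')$. Then $\tilde c(E^*)=0$, and above $E^*$ the function $\tilde D$ exceeds $1$ and increases. From (\ref{fricke}),
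\begin{equation}
D^2-1\le\frac{\sin^2\pi\ell}{\tilde D^2-1}\qquad(E>E^*),\label{env}
\end{equation}
with equality where $\lambda=\mu$. The bound is strictly decreasing in $E$. So $h_n>h_{n+1}$ follows once equality is attained in the $n$th gap at an energy above $E^*$.

We claim that the zero of $c$ belonging to this gap lies above $E^*$. For $g<0$, bounding each ground state energy by the minimum of its potential gives $E^*<g\kappa^2<E_0$. For $g>0$ we have $0<E^*<g$, so $E^*\in\mathcal I$. On $\mathcal I$ the sum $\vp+\vt$ increases and stays below $\pi(\ell+\frac32)$. Since $\tilde c(E^*)=0$, (\ref{ct}) shows that $\vp+\vt\le\pi(\ell+\frac12)$ up to $E^*$. At the zero of $c$, on the other hand, $\cos(\vp+\vt)=0$ and $\vp>(n-\frac12)\pi$. There $\vp+\vt\ge\pi(n+\frac12)>\pi(\ell+\frac12)$, which proves the claim.

The part of the closed $n$th gap in $[E^*,\infty)$ thus has a zero of $\mu$ at one end. Its other end is either a zero of $b$ or the point $E^*$, and in both cases $\lambda=0$ there. By (\ref{fricke}), $\lambda-\mu$ has opposite signs at the two ends, so it vanishes in between. This completes the proof that $h_n>h_{n+1}$.

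Finally, $h_n$ is smooth in $\kappa$, because the critical point of $D$ in an open gap is nondegenerate. If $dh_n/d\kappa$ vanished, we would have $D_E=D_\kappa=0$ at a point where $|D|>1$. Then (\ref{br}) would give $\lambda=\mu$ and $\tilde D=0$, and (\ref{fricke}) would give $\lambda^2=1-D^2<0$. This is impossible, so $dh_n/d\kappa$ has a fixed sign. Since $h_n>0$ and $h_n\to0$ as $\kappa\to0$, the sign is positive.

\subsection{Band Widths, Group Velocities and Effective Masses}

The Appendix converts inequalities between heights into inequalities between dispersion curves. By (\ref{h1}), the heights are non-increasing and $h_1>0$. Equation (\ref{A5}) then gives (\ref{R1}). Equation (\ref{A3}), with the two potentials equal, and (\ref{A4}) give (\ref{R2}). When $\kappa$ increases, all nonzero heights increase. Integrating (\ref{A2}) over $n-1<\xi<n$ shows that $K^2\beta_n$ decreases strictly. This proves (i).

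\subsection{Results for Integer $\ell$}

For integer $\ell$, the inequalities (\ref{h2}) remain true in weak form for $n>\ell$, where $h_n(\ell)=h_{n+1}(\ell+1)=0$. The potentials for $\ell$ and $\ell+1$ have the same period. Integrating (\ref{A2}) and (\ref{A3}) over a band therefore gives (\ref{R4}). The duality (\ref{gapband}) turns (\ref{R1}) into (\ref{R3}), and (\ref{R4}) into (\ref{R5}). It also turns the decrease of $K^2\beta_n$ into the increase of $K'^2\gamma_n$. This proves (ii).

As a check, the explicit band edges for $\ell=1,2$ \cite{LKI} give
\[
\gamma_1(1)=\kappa^2,\qquad \gamma_1(2)=3\kappa^2,\qquad \gamma_2(2)=\kappa^2-2+2\sqrt{1-\kappa^2\kappa'^2},
\]
in agreement with (\ref{R3}) and (\ref{R5}).

These results also describe the rigid rotor $C_xL_x^2+C_yL_y^2+C_zL_z^2$ with $C_x<C_y<C_z$. The doublet which comes from $L_z=\pm n$ is split by $(C_z-C_x)\gamma_n$, where $\kappa^2=(C_y-C_x)/(C_z-C_x)$. At any asymmetry, the splitting thus decreases with $n$, increases with the angular momentum $\ell$, and increases with $C_y$.

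\subsection{The Mathieu Limit}

Let $\ell\to\infty$ through the integers, with $g\kappa^2=4q>0$ fixed. The period tends to $\pi$ and the potential tends to $2q-2q\cos2x$, uniformly over a period. The band edges, discriminant and heights converge to those of this Mathieu potential. Its band edges, lowered by $2q$, are the characteristic values $a_0<b_1<a_1<b_2<\cdots$, which are analytic in $q$; all its gaps are open \cite{MW}. We claim that
\begin{gather}
b_1-a_0<\frac{b_2-a_1}{3}<\frac{b_3-a_2}{5}<\cdots,\label{M1}\\
a_1-b_1>a_2-b_2>a_3-b_3>\cdots,\label{M2}
\end{gather}
and that each gap widens and each band narrows strictly as $q$ increases.

The limiting heights are non-increasing, so the Appendix gives (\ref{M1}), as well as the analogue of (\ref{R2}). Weak monotonicity in $q$ follows from (i) and (ii). It is strict because the widths are analytic and not constant. Indeed, the gaps are closed at $q=0$, and by (\ref{A2}) the bands are narrower for $q>0$ than for $q=0$.

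The limit of (\ref{R3}) gives (\ref{M2}) only in weak form, so one more step is needed. For finite $\ell$, let $\tilde E(\zeta)$ be the energy as a function on the comb domain of the Appendix, for modulus $\kappa'$. Define
\[
G(E)=\tilde E(\zeta)-\tilde E(\zeta+1),\qquad E=g-\tilde E(\zeta).
\]
By the proof of (\ref{A3}), $G$ maps the lower half-plane into itself. By Section 2.2, it is real on the gaps $2,\dots,\ell$ of $H$, and $E+G(E)$ maps gap $n+1$ increasingly onto gap $n$. After reflection, $G$ is a Herglotz function whose measure $\varrho$ vanishes on these gaps. For $x,y$ in them,
\[
\frac{G(x)-G(y)}{x-y}=\alpha_0+\int\frac{d\varrho(t)}{(t-x)(t-y)},\qquad\alpha_0\ge0 .
\]
Take $x$ in gap $n+1$, and let $y$ be the midpoint of gap $m+1$. On the support of $\varrho$ we have $|t-y|\ge\gamma_{m+1}/2$, so
\begin{equation}
|G(x)-G(y)|\le|x-y|\Bigl(1+\frac{2|x-y|}{\gamma_{m+1}}\Bigr)G'(x).\label{herg}
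\end{equation}
Also $G(y)\le-\beta_{m+1}$ and $G(x)\ge-(E_{2n+2}-E_{2n-1})$. The Mathieu band widths tend to infinity. We can therefore fix $m$ so that the left side of (\ref{herg}) exceeds $1$ for all large $\ell$. It follows that $G'\ge C>0$ on gap $n+1$, with $C$ independent of $\ell$. Integration gives $\gamma_n\ge(1+C)\gamma_{n+1}$, and (\ref{M2}) follows in the limit.

\subsection{The P\"oschl-Teller Limit}

For integer $\ell$ the gaps are non-increasing by (\ref{R3}). To finish the proof of (iii), let $\ell$ be non-integer and let $\kappa\to1$. Write $E=g+s^2$ with $s>0$. Let $t_\kappa(s)$ be the transmission amplitude of the potential $-g\dn^2x$, cut off outside $[-K,K]$. Then \cite{AM}
\[
D=\re\bigl[e^{-2iKs}/t_\kappa(s)\bigr].
\]
The cut-off function $\dn^2x$ tends pointwise to $1/\cosh^2x$, and its integral tends to $2$. The convergence therefore holds in $L^1$. So $t_\kappa$ converges, locally uniformly in $s>0$, to the P\"oschl-Teller amplitude $t$, which satisfies \cite{LL}
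\[
|t(s)|^{-2}=1+\frac{\sin^2\pi\ell}{\sinh^2\pi s}.
\]
On an interval of length $O(1/K)$ about a fixed $s_0>0$ we now have
\[
D=\frac{\cos(2Ks+\arg t(s_0))}{|t(s_0)|}+o(1).
\]
Hence there are gaps near $E=g+s_0^2$ of width
\begin{equation}
\frac{2}{K}\left[s_0\arctan\frac{|\sin\pi\ell|}{\sinh\pi s_0}+o(1)\right].
\end{equation}
The leading term in the bracket is positive at $s_0=1$ and tends to zero with $s_0$. Fix a sufficiently small $s_0$. For $\kappa$ close to $1$, a gap near $g+s_0^2$ is then narrower than a later gap near $g+1$. This proves (iii).

\section{Conclusions}

For every real $\ell\ge0$, the Lam\'e transfer matrix has the form (\ref{T}), in which $\cot\vt$ is a ratio of two $su(1,1)$ spectral determinants. The angles are not elementary functions, but their monotonicity and the law (\ref{law}) suffice to order the gap heights. This orders the band widths, group velocities and effective masses for all nonzero real couplings. For integer $\ell$, the $su(2)$ duality orders the gaps as well, and with them the asymmetric rotor doublets and the Mathieu instability intervals. We have not determined whether the interlacing (\ref{R4}) extends to non-integer $\ell$, nor whether the ratios $\beta_{n+1}/\beta_n$ increase with $\kappa$.

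\section*{Appendix: Periodic potentials with ordered gap heights}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Consider a smooth real potential of period $\tau$, and put $\zeta=\xi+i\eta=\tau k/\pi$. We use the theorem of Marchenko and Ostrovskii \cite{MO}. It states that $E\mapsto\zeta$ maps the upper half-plane conformally onto the comb domain
\[
\Omega=\{\xi>0,\ \eta>0\}\setminus\bigcup_{n\ge1}\{n+i\eta:\ 0<\eta\le h_n/\pi\}.
\]
The $n$th band goes to $[n-1,n]$ and the $n$th gap to the $n$th slit. The standard high energy asymptotics of $k$ give, uniformly in $\Omega$,
\begin{equation}
\epsilon(\zeta):=(\tau/\pi)^2E=\zeta^2+O(1).\label{A1}
\end{equation}
The function $U=\im\epsilon=2\xi\eta+O(1)$ is positive and harmonic in $\Omega$. It is continuous in the closed quadrant and zero on $\partial\Omega$. Inside the bands, $\epsilon'(\xi)=U_\eta(\xi,0)$.

We use the maximum principle in the following form. A harmonic function on a subdomain of a half-plane is nonnegative if it is bounded below and nonnegative at all finite boundary points. Unless it vanishes identically, it is then positive, and its inward derivative is positive on any open boundary segment where it vanishes. Suppose that it vanishes on both sides of a right-angled corner. Squaring the local coordinate shows that its leading term there is a positive multiple of the product of the distances to the sides.

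\medskip\noindent{\it Comparison of two potentials.}
Mark the quantities of a second potential by hats. Suppose that $\hat h_n\ge h_n$ for all $n$, with at least one strict inequality. Then $U-\hat U$ is bounded and harmonic in $\hat\Omega$, and its boundary values are nonnegative and not all zero. This is the Lindel\"of principle used in \cite{KK}. For non-integer $\xi>0$ it gives
\begin{equation}
\hat\epsilon'(\xi)<\epsilon'(\xi).\label{A2}
\end{equation}
Suppose instead that $\hat h_{n+1}\le h_n$ for all $n\ge1$, so that $\Omega+1\subset\hat\Omega$. The function $\hat U(\zeta+1)-U(\zeta)=2\eta+O(1)$ is harmonic in $\Omega$ and nonnegative on its boundary. It is therefore positive, and
\begin{equation}
\hat\epsilon'(\xi+1)>\epsilon'(\xi).\label{A3}
\end{equation}

From now on we assume that $h_1\ge h_2\ge\cdots$ and $h_1>0$, and we let $a$ range over $\frac12,1,\frac32,\dots$.

\medskip\noindent{\it Effective masses.}
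We use a reflection argument of the moving plane type \cite{Ser}. Because the heights are ordered, reflection in the line $\xi=a$ maps $\Omega\cap\{\xi<a\}$ into $\Omega$. On this set the function
\[
U(2a-\bar\zeta)-U(\zeta)=4(a-\xi)\eta+O(1)
\]
is harmonic and has nonnegative boundary values, so it is positive. Let $E_j$ be $E_0$ or an edge of an open gap, lying over $\zeta=n$. In the corresponding corner of $\Omega$,
\[
U=\frac{|\xi-n|\,\eta}{|M_j^*|}+O(|\zeta-n|^4).
\]
Suppose that $h_n>0$. The choice $a=n-\frac12$ compares the corners at the two ends of the $n$th band. The choice $a=n$ compares those on the two sides of the $n$th slit. The corner form of the maximum principle gives
\begin{equation}
|M^*_{2n-2}|>|M^*_{2n-1}|>|M^*_{2n}| .\label{A4}
\end{equation}

\medskip\noindent{\it Band widths.}
On the half-strip $|s|\le\frac12$, $\eta\ge0$, define
\[
Z_a(s,\eta)=\frac{U(a+s,\eta)+U(a-s,\eta)}{2a},\qquad d_a=Z_{a+1}-Z_a .
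\]
By (\ref{A1}), $Z_a=2\eta+O(1/a)$ uniformly. So $\delta_a=\sup(-d_a)$ is finite and tends to zero as $a\to\infty$. It is nonnegative, since $d_a=0$ on the bottom of the strip.

If $a$ is not an integer, $d_a$ is harmonic inside the strip. If $a$ is an integer, it is harmonic off the slit $s=0$, $\eta\le h_a/\pi$, because $h_{a+1}\le h_a$. On that slit $d_a=Z_{a+1}\ge0$. On the sides of the strip,
\[
Z_a(\pm\tfrac12,\eta)=\frac{2a+1}{4a}Z_{a+1/2}(0,\eta)+\frac{2a-1}{4a}Z_{a-1/2}(0,\eta),
\]
where the last term is absent for $a=\frac12$. Subtracting this from the same relation for $a+1$, we find
\begin{equation}
d_a(\pm\tfrac12,\eta)=\frac{2a+3}{4a+4}\,d_{a+1/2}(0,\eta)+\frac{2a-1}{4a}\,d_{a-1/2}(0,\eta).\label{rec}
\end{equation}
The maximum principle now gives
\[
\delta_a\le\frac{2a+3}{4a+4}\,\delta_{a+1/2}+\frac{2a-1}{4a}\,\delta_{a-1/2}.
\]
The two coefficients add up to $1-1/[4a(a+1)]<1$. If some $\delta_a$ were positive, the largest one would violate this inequality. Hence $d_a\ge0$ for all $a$.

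Suppose that one $d_a$ vanishes identically. By (\ref{rec}), its neighbours vanish on $s=0$, and so identically by the strong maximum principle. All the $d_a$ then vanish, which forces $Z_1=\lim Z_n=2\eta$. This contradicts $Z_1=0$ on the first slit.

For $a=n-\frac12$ we conclude that $\partial_\eta d_a(s,0)>0$ on $|s|<\frac12$. The integral of $\partial_\eta Z_a(s,0)$ over this interval is $2(\tau/\pi)^2\beta_n/(2n-1)$. Therefore
\begin{equation}
\frac{\beta_n}{2n-1}<\frac{\beta_{n+1}}{2n+1},\qquad n\ge1 .\label{A5}
\end{equation}

\begin{thebibliography}{99}
\bibitem{PW} J. Patera and P. Winternitz, J. Math. Phys. {\bf 14} (1973) 1130.
\bibitem{WW} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge, 1927), Chs. 22--23.
\bibitem{LKI} H. Li, D. Kusnezov and F. Iachello, {\it Group theoretical properties and band structure of the Lam\'e Hamiltonian}, J. Phys. A {\bf 33} (2000) 6413.
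\bibitem{Maier} R. S. Maier, {\it Lam\'e polynomials, hyperelliptic reductions and Lam\'e band structure}, Phil. Trans. R. Soc. A {\bf 366} (2008) 1115.
\bibitem{Tak} K. Takemura, Commun. Math. Phys. {\bf 258} (2005) 367.
\bibitem{GV} M.-P. Grosset and A. P. Veselov, Proc. Edinburgh Math. Soc. {\bf 51} (2008) 635.
\bibitem{Vol} H. Volkmer, {\it Eigenvalue problems for Lam\'e's differential equation}, SIGMA {\bf 14} (2018) 131.
\bibitem{Ince} E. L. Ince, Proc. Roy. Soc. Edinburgh {\bf 60} (1940) 83.
\bibitem{HHV} W. A. Haese-Hill, M. A. Halln\"as and A. P. Veselov, SIGMA {\bf 13} (2017) 049.
\bibitem{DR} G. V. Dunne and K. Rao, {\it Lam\'e instantons}, JHEP {\bf 01} (2000) 019.
\bibitem{LK} D. M. Levy and J. B. Keller, Comm. Pure Appl. Math. {\bf 16} (1963) 469.
\bibitem{AS} J. Avron and B. Simon, Ann. Phys. {\bf 134} (1981) 76.
\bibitem{Ana} B. Anahtarci, {\it High-index asymptotics of Mathieu spectral gaps and splittings}, arXiv:2610.12751.
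\bibitem{GT} J. Moser, Comment. Math. Helv. {\bf 56} (1981) 198; J. Garnett and E. Trubowitz, Comment. Math. Helv. {\bf 59} (1984) 258.
\bibitem{KK} P. Kargaev and E. Korotyaev, {\it Effective masses and conformal mappings}, Commun. Math. Phys. {\bf 169} (1995) 597; see also arXiv:math/0607814.
\bibitem{MW} W. Magnus and S. Winkler, {\it Hill's Equation} (Interscience, 1966); J. Meixner and F. W. Sch\"afke, {\it Mathieusche Funktionen und Sph\"aroidfunktionen} (Springer, 1954).
\bibitem{DS} G. V. Dunne and M. Shifman, Ann. Phys. {\bf 299} (2002) 143.
\bibitem{AM} N. W. Ashcroft and N. D. Mermin, {\it Solid State Physics} (Holt, Rinehart and Winston, 1976), Ch. 8, Problem 1.
\bibitem{Zam} Al. B. Zamolodchikov, {\it Generalized Mathieu equation and Liouville TBA}, in {\it Quantum Field Theories in Two Dimensions}, Vol. 2 (World Scientific, 2012).
\bibitem{BP} P. R. Brown and R. M. Porter, {\it Conformal mapping of circular quadrilaterals and Weierstrass elliptic functions}, arXiv:1012.3495.
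\bibitem{EG} A. Eremenko and A. Gabrielov, {\it Spherical rectangles}, Arnold Math. J. {\bf 2} (2016) 463.
\bibitem{CZ} Z. Chen and S. Zhang, {\it Exact counting of spherical metrics with one conical singularity on rectangular tori}, arXiv:2608.30174.
\bibitem{Gol} W. M. Goldman, Invent. Math. {\bf 85} (1986) 263.
\bibitem{Kaw} S. Kawai, Math. Ann. {\bf 305} (1996) 161.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it Quantum Mechanics}, 3rd ed. (Pergamon, 1977), \S25.
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sbornik {\bf 26} (1975) 493; V. A. Marchenko, {\it Sturm-Liouville Operators and Applications} (Birkh\"auser, 1986), Ch. 3.
\bibitem{Ser} J. Serrin, Arch. Rational Mech. Anal. {\bf 43} (1971) 304.
\end{thebibliography}

\end{document}
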